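\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\oS}{\overline\Sigma}
\newcommand{\oX}{\overline X}
\newcommand{\C}{\mathbb C}
\newcommand{\HL}{H_{L^2,\bar\partial}}
\newcommand{\cH}{\mathcal H_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}{\operatorname{cl}}

\title[Exact range of the $L^2$-Dolbeault isomorphism]{The exact range of the $L^2$-Dolbeault isomorphism for symmetric powers of the cotangent bundle of a ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

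\begin{document}

\begin{abstract}
In this paper, we determine when the $L^2$-Dolbeault cohomology of $\Lambda^rT^*\otimes S^mT^*$ on an $n$-dimensional ball quotient with cusps is computed by a vector bundle on the toroidal compactification. This happens exactly when $r+m>n$ or the bundle is the trivial or the canonical line bundle. The result enlarges, and in part corrects, the range stated by Lee and Seo. We derive it from a theorem that uses no symmetry and no curvature condition. For a metric of cusp type on the complement of any smooth divisor in a compact complex manifold, we compute the $L^2$ harmonic forms with values in a filtered vector bundle, and we give a necessary and sufficient condition for $\bar\partial$ to have closed range in each degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma=\mathbb B^n/\Gamma$, $n\ge2$, be a noncompact ball quotient of finite volume, with the metric induced by the Bergman metric. Until Section~\ref{sec:lattices} we assume that $\Gamma$ is torsion-free and that its parabolic elements are unipotent, so that the toroidal compactification $\oS=\Sigma\cup D$ is smooth. For $0\le r\le n$ and $m\ge0$ put
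\begin{equation}\label{eq:V}
V=\Omega^r(\log D)\otimes S^m\Omega^1(\log D),
\end{equation}
and let $E_{r,m}$ be the vector bundle on $\oS$ formed by the holomorphic sections of $V|_\Sigma$ that are locally square integrable up to $D$. We write $\HL^{r,s}$ for $L^2$-Dolbeault cohomology and $\cH^{r,s}$ for the space of $L^2$ harmonic forms. We prove the following.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r+m>n$, or $(r,m)=(0,0)$, or $(r,m)=(n,0)$.
\item $\HL^{r,s}(\Sigma,S^mT^*_\Sigma)\cong H^s(\oS,E_{r,m})$ as vector spaces, for every $s$.
\item For some holomorphic vector bundle $E$ on $\oS$ extending $V|_\Sigma$, there are natural isomorphisms $\HL^{r,s}(\Sigma,S^mT^*_\Sigma)\cong H^s(\oS,E)$ for every $s$.
\end{enumerate}
If $1\le r+m\le n-1$, then \textup{(c)} remains false when $\HL^{r,s}$ is replaced by $\cH^{r,s}$.
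\end{theorem}

For large $\nu$, both sides in (c) receive a canonical map from $H^s(\oS,V(-\nu D))$ and have a canonical map to $H^s(\oS,V(\nu D))$. We call an isomorphism \emph{natural} if it commutes with these maps; see Section~\ref{sec:main}.

Lee and Seo \cite[Theorem 1.1 and Lemma 4.2]{LS} state (b) for $r=0$, for $r=n$, and for $m\ge n-1$. Theorem~\ref{main} adds all the remaining pairs with $r+m>n$. It also shows that the pairs $(0,m)$ with $1\le m\le n$ and the pair $(1,n-1)$ have to be removed from their statement. For each of these except $(0,1)$, one of the $L^2$ groups is infinite dimensional; Remark~\ref{rem:example} checks this directly for $(0,n)$. The argument of \cite{LS} treats the $L^2$-Dolbeault sheaves on $\oS$ as fine sheaves. However, a smooth function on $\oS$ has in general an unbounded differential in the Bergman metric, and so it does not act on these sheaves. We use no result of \cite{LS}.

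Theorem~\ref{main} rests on a general theorem. Let $\oX$ be a compact complex manifold of dimension $n$, let $D\subset\oX$ be a smooth divisor, and let $X=\oX\setminus D$. Choose a hermitian norm on $\mathcal O(D)$ for which the canonical section $s_D$ satisfies $t:=-\log\|s_D\|^2>1$. We write $\sim$ for equality up to factors bounded above and below. A hermitian metric $\omega$ on $X$ is of \emph{cusp type} if every point of $D$ has coordinates $(w',w_n)$, with $D=\{w_n=0\}$, in which
\begin{equation}\label{eq:cusp}
\omega\sim\frac{|dw'|^2}{t}+\frac{|dw_n|^2}{t^2|w_n|^2}.
\end{equation}
Ball quotients have this property. So does any metric equal to $-\sqrt{-1}\,\partial\db\log t$ near $D$, when the chosen norm has negative curvature along $D$.

Let $V$ be any holomorphic vector bundle on $\oX$, and let $(W_k)_{k\in\mathbb Z}$ be a finite increasing filtration of $V|_D$ by holomorphic subbundles. A hermitian metric $h$ on $V|_X$ is \emph{adapted} if near every point of $D$ there are a holomorphic frame $(e_i)$ and integers $a_i$, called the \emph{weights}, such that
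\begin{equation}\label{eq:adapted}
W_k=\operatorname{span}\{e_i|_D:a_i\le k\},\qquad
\Big|\sum u_ie_i\Big|_h^2\sim\sum|u_i|^2\,t^{n+a_i}.
\end{equation}
Put
$$
V_k=\ker\big(V\to V|_D/W_k\big),\qquad G_k=W_k/W_{k-1}.
$$
Each $V_k$ is a vector bundle on $\oX$ lying between $V(-D)$ and $V$. The extensions $W_k/W_{k-2}$ give connecting maps $\delta$, and we let $C^q$ be the cohomology in the middle of the complex
\begin{equation}\label{eq:C}
H^{q-1}(D,G_{1-q})\xrightarrow{\ \delta\ }H^q(D,G_{-q})\xrightarrow{\ \delta\ }H^{q+1}(D,G_{-1-q}).
\end{equation}

\begin{theorem}\label{general}
Let $\omega$ be of cusp type and let $h$ be adapted. For every $s\ge0$ the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a canonical isomorphism
$$
\cH^{0,s}(X,V)\cong\im\big(H^s(\oX,V_{-s-1})\to H^s(\oX,V_{-s+1})\big).
$$
\item The space $\HL^{0,s}(X,V)$ is finite dimensional if and only if $C^{s-1}=0$. This is also equivalent to the closedness of the range of $\db$ in the $(0,s)$-forms, and in that case $\HL^{0,s}(X,V)\cong\cH^{0,s}(X,V)$.
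\end{enumerate}
\end{theorem}

The metric need not be K\"ahler, and nothing is assumed about the normal bundle of $D$ or about a tubular neighborhood. The metric induced by $\omega$ on the bundle \eqref{eq:V} is adapted: a monomial in $dw_1,\dots,dw_{n-1},dw_n/w_n$ with $i$ factors $dw_n/w_n$ has weight $r+m-n+i$. If $r+m>n$, all weights are positive, and we obtain

\begin{corollary}
If $\omega$ is of cusp type and $r+m>n$, then for every $s$
$$
\HL^{r,s}(X,S^mT_X^*)\cong H^s\big(\oX,\Omega^r(\log D)\otimes S^m\Omega^1(\log D)\otimes\mathcal O(-D)\big).
$$
\end{corollary}

For metrics of Poincar\'e type, $L^2$-Dolbeault resolutions were constructed by Zucker \cite{Z79}, Fujiki \cite{Fu92} and Huang--Liu--Wan--Yang \cite{HLWY}. For metrics of cusp type, the $L^2$ de Rham cohomology was computed by Zucker \cite{Z82} on ball quotients and by Saper \cite{Sa85} near certain isolated singularities. On locally symmetric spaces, Borel and Casselman \cite{BC} studied when $L^2$ de Rham cohomology is infinite dimensional, and Harris \cite{Ha90} compared $L^2$ harmonic forms with the image of $H^s(V(-D))$ in $H^s(V)$. The finite dimensionality of the harmonic spaces of a ball quotient is known from index theory; see \cite{BM,BBC}. The description of harmonic forms as the image of a map between two cohomology groups is modelled on the de Rham results of Hausel--Hunsicker--Mazzeo \cite{HHM}, and the shift of the filtration by the degree is Deligne's d\'ecalage \cite{De71}.

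The main point of the proof of Theorem~\ref{general} is that, in each degree, the cusp norm lies between two weighted Poincar\'e norms, for which partitions of unity are available. For these norms we solve $\db$ locally by Fourier series and Hardy's inequality, as in \cite{Z79}. Hardy's inequality fails at one weight. We record the failure by slowly varying sequences of smooth forms on $\oX$, and then use Serre duality and Hodge theory on $D$ to decide whether such a sequence can be removed.

On a ball quotient, Kostant's theorem computes $C^q$. This determines the cohomology for all $r$, $m$ and $s$, whether or not $\Gamma$ is arithmetic. Call $(r,m)$ \emph{exceptional} if $m\ge1$ and $2\le r+m\le n$.

\begin{theorem}\label{all}
Let $V$ be the bundle \eqref{eq:V} on $\oS$, and let $c=n-r-m$. If $(r,m)$ is exceptional and $s=c+1$, then $\HL^{r,s}(\Sigma,S^mT^*_\Sigma)$ is infinite dimensional, and
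$$
\cH^{r,s}(\Sigma,S^mT^*_\Sigma)\cong\im\big(H^s(\oS,V(-D))\to H^s(\oS,V_{-c})\big).
$$
In all other cases
$$
\HL^{r,s}(\Sigma,S^mT^*_\Sigma)\cong
\begin{cases}
H^s(\oS,V)&\text{if }s<c,\\
\im\big(H^s(\oS,V(-D))\to H^s(\oS,V)\big)&\text{if }s=c,\\
H^s(\oS,V(-D))&\text{if }s>c.
\end{cases}
$$
\end{theorem}

This gives the exact range of the Hodge decomposition considered in \cite[Theorem 1.4]{LS}.

\begin{corollary}\label{hodge}
The $S^mT^*_\Sigma$-valued $L^2$ forms of type $(r,s)$ decompose orthogonally as $\im\db\oplus\im\db^*\oplus\cH^{r,s}$, and the Green operator on them is bounded, unless $(r,m)$ is exceptional and $s\in\{c,c+1\}$. In those cases both statements fail.
\end{corollary}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:metric} contains the estimates for metrics of cusp type, and Section~\ref{sec:general} proves Theorem~\ref{general}. In Section~\ref{sec:application} we return to ball quotients, prove Theorems~\ref{all} and~\ref{main}, and treat lattices with torsion or with non-unipotent parabolic elements.

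\section{Preliminaries}\label{sec:prelim}

\subsection{The toroidal compactification}\label{sec:toroidal}
We use the description in \cite{Mok}. The divisor $D$ is a disjoint union of abelian varieties $D_b$, one for each cusp $b$. A neighborhood of $D_b$ is the quotient of
$$
\{(w',w_n)\in\C^{n-1}\times\C:\ \|w\|^2:=e^{4\pi|w'|^2/\tau}|w_n|^2<\varepsilon\},\qquad\tau>0,
$$
by a lattice which translates $w'$, acts linearly on $w_n$ and preserves $\|w\|$. It is therefore a disc bundle $\pi$ over $D_b$ inside the normal bundle $N$, and $N$ is negative. The transition functions of the frames $dw_1,\dots,dw_{n-1},dw_n/w_n$ depend only on $w'$. Hence the bundle \eqref{eq:V} is isomorphic to $\pi^*(V|_D)$ near $D$.

With $t=-\log\|w\|^2$, the metric is a constant multiple of
$$
-\sqrt{-1}\,\partial\db\log t=\frac{4\pi}{\tau t}\sqrt{-1}\,\partial\db|w'|^2+\frac{\sqrt{-1}\,\partial t\wedge\db t}{t^2},
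$$
which is of cusp type. The forms
$$
\epsilon_j=dw_j\quad(j<n),\qquad
\epsilon_n=-\frac{\tau}{4\pi}\partial t=\frac\tau{4\pi}\frac{dw_n}{w_n}+\sum_{j<n}\bar w_j\,dw_j
$$
are a smooth frame of $\Omega^1(\log D)$ near all of $D_b$, and
\begin{equation}\label{eq:frame}
\db\epsilon_j=0\quad(j<n),\qquad \db\epsilon_n=\sum_{j<n}d\bar w_j\otimes\epsilon_j .
\end{equation}

\begin{remark}\label{rem:example}
Put $x=\log t$ and $\theta=\arg w_n$. Then $|dx|$ is bounded, and the section $dw_1^n$ of $S^nT^*_\Sigma$ satisfies $|dw_1^n|^2dV_\omega\sim dV(w')\,d\theta\,dx$. Let $u_a$ be a smooth section equal to $x^adw_1^n$ near $D_b$ and to $0$ near the other components of $D$. For $0<a<1/2$ the form $\db u_a$ is square integrable. The $\theta$-average of a holomorphic function does not depend on $x$, so no nontrivial linear combination of the $u_a$ is the sum of a holomorphic section and an $L^2$ section. Thus the classes of the $\db u_a$ in $\HL^{0,1}(\Sigma,S^nT^*_\Sigma)$ are linearly independent.
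\end{remark}

\subsection{$L^2$-Dolbeault cohomology}\label{sec:L2}
For a hermitian holomorphic bundle $V$ on a hermitian manifold $X$, let $L_2^s$ be the space of square integrable $V$-valued $(0,s)$-forms, with norm $\|\cdot\|$. The operator $\db$ is always taken in the sense of distributions on $X$. Let
$$
Z^s=L^s_2\cap\ker\db,\qquad B^s=L_2^s\cap\db L_2^{s-1}.
$$
Then $\HL^{0,s}(X,V)=Z^s/B^s$, and orthogonal projection identifies $Z^s/\overline{B^s}$ with $\cH^{0,s}(X,V)$. Forms of type $(r,s)$ are regarded as $(0,s)$-forms with values in $\Lambda^rT_X^*\otimes V$.

We use two standard facts about closed operators; see \cite[\S1.1]{Ho65} and \cite[Chapter VIII]{Dem}. If $Z^s/B^s$ is finite dimensional, then $B^s$ is closed, by the open mapping theorem. The decomposition $L_2^s=\im\db\oplus\im\db^*\oplus\cH^{0,s}$ and the boundedness of the Green operator on $L_2^s$ are each equivalent to the closedness of both $B^s$ and $B^{s+1}$.

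\section{Cusp type metric}\label{sec:metric}

In this section and the next, the hypotheses are those of Theorem~\ref{general}. We write $A^q(E)$ for the smooth $(0,q)$-forms on $\oX$ with values in a vector bundle $E$.

\subsection{Comparison of norms}
A \emph{chart} is a small polydisc centered on $D$ on which \eqref{eq:cusp} and \eqref{eq:adapted} hold. On a chart, $V_k$ has the frame consisting of $e_i$ for $a_i\le k$ and $w_ne_i$ for $a_i>k$. Put
$$
x=\log t,\qquad t_0=-\log|w_n|^2,\qquad\theta=\arg w_n,\qquad d\mu=dV(w')\,d\theta\,\frac{dt_0}{t_0}.
$$
The function $x$ is positive and proper on $X$. Since $t-t_0$ is smooth across $D$, the norm $|\db x|_\omega$ is bounded. Moreover $dV_\omega\sim t^{-n}d\mu$.

Write a $(0,q)$-form as $u=\sum_i\big(u_i'+\frac{d\bar w_n}{\bar w_n}\wedge u_i''\big)\otimes e_i$, where $u_i'$ and $u_i''$ do not involve $d\bar w_n$. With euclidean norms on the right,
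\begin{equation}\label{eq:norm}
|u|^2dV_\omega\sim\sum_i\big(|u_i'|^2+t|u_i''|^2\big)\,t^{a_i+q}\,d\mu .
\end{equation}
Let $\omega_P$ be the sum of $\omega$ and a smooth hermitian metric on $\oX$; it is of Poincar\'e type. Let $\|\cdot\|_{(k)}$ be the $L^2$ norm defined by $\omega_P$ and $t^{1-n-k}h$, and let $P_k^q$ be the space of $(0,q)$-forms for which it is finite. On a chart,
\begin{equation}\label{eq:Pnorm}
\|u\|^2_{(k)}\sim\sum_i\int\big(|u_i'|^2+t^2|u_i''|^2\big)\,t^{a_i-k}\,d\mu .
\end{equation}
Smooth $(0,p)$-forms on $\oX$, and also $\db x$, are bounded for $\omega_P$. Comparing \eqref{eq:norm} with \eqref{eq:Pnorm}, we get for $(0,q)$-forms, on any subset of $X$,
\begin{equation}\label{eq:sandwich}
\|u\|_{(1-q)}\lesssim\|u\|\lesssim\|u\|_{(-q)},\qquad\text{so that}\qquad P^q_{-q}\subset L_2^q\subset P^q_{1-q}.
\end{equation}

By Laurent expansion, a holomorphic function on the punctured chart is locally square integrable for $t^bd\mu$ if and only if it extends across $D$ and, when $b\ge0$, vanishes on $D$. In particular $V_{-1}$ is the sheaf of locally square integrable holomorphic sections of $V$.

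For integers $j\ge0$ let $X_j=\{|x-j|\le1\}$. A subscript $X_j$ on a norm means integration over $X_j$. Implicit constants never depend on $j$. Define
$$
\sigma=\sigma_k\colon A^q(V_k)\to A^{0,q}(D,G_k)
$$
by pulling back to $D$ and projecting to $G_k$. This map commutes with $\db$. A smooth tubular neighborhood and a cutoff function provide a continuous linear right inverse.

\begin{lemma}\label{shell}
For $\phi\in A^q(V_k)$,
\begin{align*}
\|\phi\|_{(k),X_j}&\lesssim\|\sigma\phi\|_{L^2(D)}+e^{-j/2}\|\phi\|_{C^1},\\
\|\sigma\phi\|_{L^2(D)}&\lesssim\|\phi\|_{(k),X_j}+e^{-j/2}\|\phi\|_{C^1}.
\end{align*}
In particular, $\|\phi\|_{X_j}$ is bounded if $k=-q$, and is $O(e^{-j/2})$ if $k<-q$.
\end{lemma}

\begin{proof}
We may assume that $j$ is large, and use finitely many charts. On $X_j$ we have $t\sim e^j$, and the fibers of $X_j$ over $w'$ have $d\theta\,dt_0/t_0$-measure $\sim1$. Consider the terms of \eqref{eq:Pnorm}. Every $\phi_i''$ contains a factor $\bar w_n$. If $a_i>k$, then $\phi'_i$ contains a factor $w_n$. If $a_i<k$, then $t^{a_i-k}\le t^{-1}$. All these terms contribute $O(e^{-j}\|\phi\|^2_{C^1})$. The remaining $\phi_i'$, with $a_i=k$, differ from the components of $\sigma\phi$ by $O(|w_n|\,\|\phi\|_{C^1})$. This proves both inequalities. The last sentence follows from \eqref{eq:sandwich}, because $\sigma_{-q}$ vanishes on $A^q(V_{-q-1})$.
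\end{proof}

\begin{lemma}\label{lift}
For each $\xi\in H^q(D,G_k)$ there is $\phi\in A^q(V_k)$ with $\db\phi\in A^{q+1}(V_{k-1})$ such that $\sigma_k\phi$ represents $\xi$ and $\sigma_{k-1}\db\phi$ represents $\delta\xi$. If $\delta\xi=0$, one can arrange that $\db\phi\in A^{q+1}(V_{k-2})$.
\end{lemma}

\begin{proof}
For $l<k$, the restriction map $A^\bullet(V_k)/A^\bullet(V_l)\to A^{0,\bullet}(D,W_k/W_l)$ comes from a morphism between two fine resolutions of $V_k/V_l=W_k/W_l$. It is therefore a quasi-isomorphism. These maps are compatible with the exact sequence $0\to G_{k-1}\to W_k/W_{k-2}\to G_k\to0$, which gives the first claim. If $\delta\xi=0$, lift $\xi$ to $H^q(D,W_k/W_{k-2})$ and take $l=k-2$.
\end{proof}

We call such a form $\phi$ a \emph{lift} of $\xi$.

\subsection{Slow sequences}
Fix a nonnegative $\eta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\eta(\cdot-j)=1$; then $\int\eta=1$. The functions $\eta_j=\eta(x-j)$, $j\ge0$, form a partition of unity on $X$. A sequence $\Phi=(\phi_j)_{j\ge0}$ of smooth forms is \emph{slow} if
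$$
\sum_j\|\phi_{j+1}-\phi_j\|_{C^l}^2<\infty\qquad\text{for every }l.
$$
On an open subset of $\oX$ we require this on each compact subset. Continuous linear maps between spaces of smooth forms preserve slowness. Set
$$
[\Phi]=\sum_j\eta_j\phi_j,\qquad R(\Phi)=\sum_j\db\eta_j\wedge\phi_j,\qquad\text{so that}\qquad \db[\Phi]=[\db\Phi]+R(\Phi).
$$

\begin{lemma}\label{slow}
Let $\Phi$ be a slow sequence in $A^q(V_k)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\|[\Phi]-\phi_j\|_{(k),X_j}$ is square summable, and $\|[\Phi]\|_{(k),X_j}=o(\sqrt j)$.
\item $[\Phi]\in P^q_k$ if and only if $\|\sigma\phi_j\|_{L^2(D)}$ is square summable.
\item $R(\Phi)\in P_k^{q+1}$. If $k=-q$, then $R(\Phi)\in L_2^{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|\phi_j\|_{C^1}=o(\sqrt j)$. On $X_j$ we have $[\Phi]-\phi_j=\sum_{|i-j|\le1}\eta_i(\phi_i-\phi_j)$. Hence (1) and (2) follow from Lemma~\ref{shell}. Next, $R(\Phi)=\db x\wedge v$, where $v=\sum_{|i-j|\le1}\eta'(x-i)(\phi_i-\phi_j)$ on $X_j$. Thus $v\in P_k^q$, and $v\in L_2^q$ if $k=-q$. Since $\db x$ is bounded for both metrics, (3) follows.
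\end{proof}

Let $\vartheta\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\vartheta_J=\vartheta(x/J)$.

\begin{lemma}\label{cutoff}
If $\gamma$ is a locally square integrable $(0,q)$-form with $\|\gamma\|_{X_j}=o(\sqrt j)$, then $\|\db\vartheta_J\wedge\gamma\|\to0$ as $J\to\infty$. If also $\db\gamma\in L_2^{q+1}$, then $\db(\vartheta_J\gamma)\to\db\gamma$ in $L_2^{q+1}$, and so $\db\gamma\in\overline{B^{q+1}}$.
\end{lemma}

\begin{proof}
We have $\|\db\vartheta_J\wedge\gamma\|^2\lesssim J^{-2}\sum_{j\le2J+1}\|\gamma\|^2_{X_j}\to0$.
\end{proof}

\subsection{Duality}
Give $V^\vee=V^*\otimes K_{\oX}(D)$ the metric induced by $h$ and $\omega$. If $u$ and $v$ are forms of types $(0,s)$ and $(0,n-s)$ with values in $V$ and $V^\vee$, then $\int|u\wedge v|\lesssim\|u\|\,\|v\|$. The frame $e_i^*\otimes dw_1\wedge\dots\wedge dw_n/w_n$ shows that this metric is adapted, with weights $1-n-a_i$. The corresponding filtration is $W^\vee_l=(W_{-n-l})^\perp$, and the objects attached to it are
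\begin{equation}\label{eq:dual}
V^\vee_l=(V_{-n-l})^*\otimes K_{\oX},\qquad G_l^\vee=(G_{1-n-l})^*\otimes K_D .
\end{equation}
The extensions defining $\delta$ for $V$ and for $V^\vee$ are dual to each other. So the two families of maps $\delta$ are adjoint, up to sign, under Serre duality on $D$.

Let $q+q'=n-1$. For $\psi\in A^{q'}(V^\vee_{-q'})$ and a locally square integrable $V$-valued $(0,q)$-form $\gamma$, define
$$
p_j(\gamma,\psi)=\int_X\eta_j\,\db x\wedge\gamma\wedge\psi .
$$
Lemma~\ref{shell} gives
\begin{equation}\label{eq:period}
|p_j(\gamma,\psi)|\le C_\psi\|\gamma\|_{X_j}.
\end{equation}
By \eqref{eq:dual}, $G^\vee_{-q'}=(G_{-q})^*\otimes K_D$. Let $\langle\cdot,\cdot\rangle$ be the Serre pairing $\pm2\pi\sqrt{-1}\int_D\cdot\wedge\cdot$, with the sign dictated by the residue formula in the next proof.

\begin{lemma}\label{residue}
If $\Phi$ is a slow sequence in $A^q(V_{-q})$, then $p_j([\Phi],\psi)-\langle\sigma\phi_j,\sigma\psi\rangle$ is square summable.
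\end{lemma}

\begin{proof}
By \eqref{eq:period} and Lemma~\ref{slow}(1) we may replace $[\Phi]$ by $\phi_j$. The function $\tilde\eta_j=\int_{-\infty}^{x-j}\eta$ equals $1$ near $D$, vanishes for $x\le j-1$, and satisfies $\db\tilde\eta_j=\eta_j\db x$. The $(n,n-1)$-form $\phi_j\wedge\psi$ has a simple pole on $D$ with residue $\pm\sigma\phi_j\wedge\sigma\psi$. By Stokes' theorem,
$$
p_j(\phi_j,\psi)=\langle\sigma\phi_j,\sigma\psi\rangle-\int_X\tilde\eta_j\,\db(\phi_j\wedge\psi).
$$
The last integrand is $O(\|\phi_j\|_{C^1}/|w_n|)$ and is supported in $\{t\ge e^{j-1}\}$. Its integral is therefore $O(e^{-j}\|\phi_j\|_{C^1})$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec:general}

\subsection{A Dolbeault--Grothendieck lemma with a slow term}

\begin{lemma}\label{local}
Let $f$ be a $\db$-closed $(0,q)$-form on a punctured chart, with $q\ge1$ and $\|f\|_{(k)}<\infty$. On a smaller chart, $f=\db u$ if $q\ge2$, and $f=\db(u+[\Phi])$ if $q=1$. Here $\|u\|_{(k)}<\infty$, and $\Phi$ is a slow sequence of holomorphic sections of $V_k$.
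\end{lemma}

\begin{proof}
Write the punctured chart as $\Delta'\times\{t_0>t_1\}$, where we may assume $t_1\ge1$. We treat the coefficient of each $e_i$ separately. Put $b=a_i-k$, and let $\mathcal L_b$ denote the forms in $d\bar w'$ that are square integrable for $t_0^b\,d\mu$. Then
$$
f=f'+\frac{d\bar w_n}{\bar w_n}\wedge f'',\qquad f'\in\mathcal L_b,\quad f''\in\mathcal L_{b+2}.
$$
Let $\db'$ be the $\db$ operator in $w'$, and let $\db_n=\bar w_n\,\partial/\partial\bar w_n=-\partial_{t_0}+\frac{\sqrt{-1}}2\partial_\theta$. The equation $\db f=0$ says that $\db'f'=0$ and $\db_nf'=\db'f''$.

On the polydisc $\Delta'$, let $\Pi$ be the $L^2$ orthogonal projection onto $\ker\db'$. Let $\mathsf S$ be the operator which assigns to a $\db'$-closed $L^2$ form of positive degree its primitive of least norm. It is bounded, by H\"ormander's theorem for bounded pseudoconvex domains \cite{Ho65}, and $\mathsf S\db'=1-\Pi$ on the domain of $\db'$. We apply these operators for each fixed $w_n$. Then $v=\mathsf Sf'$ lies in $\mathcal L_b$ and $\db'v=f'$. Integrating $\db_nf'=\db'f''$ against a test function of $w_n$ and applying $\mathsf S$ gives $\db_nv=(1-\Pi)f''$. Therefore
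$$
f-\db v=\frac{d\bar w_n}{\bar w_n}\wedge g,\qquad g=\Pi f''\in\mathcal L_{b+2}.
$$
If $q\ge2$, the form $u=v-\frac{d\bar w_n}{\bar w_n}\wedge\mathsf Sg$ is the required solution.

Let $q=1$. Then $g=\sum_{\nu\in\mathbb Z}g_\nu(t_0)e^{\sqrt{-1}\nu\theta}$, where $g_\nu$ takes values in the Bergman space of $\Delta'$. We look for functions $u_\nu$ with values in the same space such that
\begin{equation}\label{eq:ode}
-\frac{du_\nu}{dt_0}-\frac\nu2u_\nu=g_\nu,\qquad
\int_{t_1}^\infty\|u_\nu\|^2t_0^{b-1}dt_0\le C\int_{t_1}^\infty\|g_\nu\|^2t_0^{b+1}dt_0,
\end{equation}
with $C$ independent of $\nu$. Set
$$
u_\nu(t_0)=-\int_{t_*}^{t_0}e^{-\nu(t_0-\rho)/2}g_\nu(\rho)\,d\rho .
$$
For $\nu>0$ take $t_*=t_1$, and for $\nu<0$ take $t_*=\infty$. The kernel is then at most $e^{-|t_0-\rho|/2}$, and $(t_0/\rho)^{\pm1}\le1+|t_0-\rho|$. So Young's inequality gives \eqref{eq:ode}, even with $t_0^{b+1}$ on the left. For $\nu=0$ take $t_*=t_1$ if $b<0$ and $t_*=\infty$ if $b>0$. Then \eqref{eq:ode} is Hardy's inequality, with $C=4/b^2$.

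There remains the term $g_0$ when $b=0$. Put $\tilde g(y)=-\int_{t_1}^{e^y}g_0$ for $y\ge\log t_1$, and $\tilde g(y)=0$ otherwise. Then $\tilde g(\log t_0)$ solves the equation in \eqref{eq:ode}, and
$$
\int\|\tilde g'(y)\|^2dy=\int\|g_0\|^2\,t_0\,dt_0<\infty .
$$
Since $a_i=k$, the $\phi_j=\tilde g(j)e_i$ are holomorphic sections of $V_k$. By the Cauchy estimates they form a slow sequence. As $x-\log t_0$ is bounded, we have pointwise in $w'$
$$
\Big|\tilde g(\log t_0)-\sum_j\eta_j\,\tilde g(j)\Big|\le\int_{|y-\log t_0|\le C'}|\tilde g'(y)|\,dy .
$$
The right side lies in $\mathcal L_0$, so this difference can be included in $u$.
\end{proof}

\begin{proposition}\label{global}
Let $q\ge0$, and let $f\in P_k^{q+1}$ be $\db$-closed. Then
$$
f=f_0+\db(u+[\Phi]),
$$
where $f_0\in A^{q+1}(V_k)$ is closed, $u\in P^q_k$, $\db u\in P_k^{q+1}$, and $\Phi$ is a slow sequence in $A^q(V_k)$.
\end{proposition}

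\begin{proof}
Let $\mathcal P^p$ be the sheaf on $\oX$ of $(0,p)$-forms $u$ on $X$ for which $\|u\|_{(k)}$ and $\|\db u\|_{(k)}$ are finite locally on $\oX$. Let $\mathcal P^0_+$ be the sheaf of sections that are locally of the form $u+[\Phi]$, with $u\in\mathcal P^0$ and $\Phi$ a slow sequence of holomorphic sections of $V_k$. The estimates of Lemma~\ref{slow}(1) and (3) are local, so we have a complex
$$
\mathcal P^0_+\to\mathcal P^1\to\mathcal P^2\to\cdots .
$$
It is exact in positive degrees, by Lemma~\ref{local} on $D$ and by H\"ormander's theorem elsewhere. By Lemma~\ref{slow}(1), the $i$-th coefficient of a section of $\mathcal P^0_+$ is locally square integrable for $t^{a_i-k-1/2}d\mu$. Hence a holomorphic section of $\mathcal P^0_+$ is a section of $V_k$.

Use alternating \v Cech cochains on a finite open cover of $\oX$, with total differential $\mathbf d=\check\delta+(-1)^p\db$ on $p$-cochains. After finitely many refinements of the cover, we can solve successively
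$$
\db u^0=f,\qquad(-1)^p\,\db u^p=-\check\delta u^{p-1}\quad(1\le p\le q).
$$
Here $u^p$ is a $p$-cochain of $\mathcal P^{q-p}$ for $p<q$, and each component of $u^q$ has the form $u+[\Phi]$ on its whole domain. Then $\mathbf d\sum_pu^p=f+\check\delta u^q$. The cocycle $\check\delta u^q$ is holomorphic, so it has values in $V_k$.

Let $(\varrho_i)$ be a smooth partition of unity on $\oX$ subordinate to the cover. For a $p$-cochain $v$ put
$$
\kappa(v)=\sum_{i_0,\dots,i_p}\varrho_{i_0}\,\db\varrho_{i_1}\wedge\dots\wedge\db\varrho_{i_p}\wedge v_{i_0\dots i_p}.
$$
From $\sum\varrho_i=1$ and $\sum\db\varrho_i=0$ we get $\kappa\mathbf d=\db\kappa$ and $\kappa(f)=f$. Thus $f=f_0+\db\kappa(\sum_pu^p)$, where $f_0=-\kappa(\check\delta u^q)$ is a closed element of $A^{q+1}(V_k)$. Multiplication by a smooth form on $\oX$ preserves the sheaves $\mathcal P^\bullet$, preserves slowness, and commutes with $[\,\cdot\,]$. So $\kappa(\sum_pu^p)$ has the required form.
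\end{proof}

\subsection{Harmonic forms}\label{sec:harmonic}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
For $s=0$ we have $Z^0=H^0(\oX,V_{-1})$, which injects into $H^0(\oX,V_1)$. Let $1\le s\le n$, and put $q=s-1$ and $s'=n-s$. By \eqref{eq:dual} and Serre duality, the transpose of the map $\iota\colon H^s(V_{-s-1})\to H^s(V_{1-s})$ is
$$
\iota^\vee\colon H^{s'}(V^\vee_{-s'-1})\to H^{s'}(V^\vee_{1-s'}).
$$

Let $\alpha\in Z^s$. A closed form $\psi\in A^{s'}(V^\vee_{-s'-1})$ is square integrable by Lemma~\ref{shell}, so $\int\alpha\wedge\psi$ is defined. Suppose that the class of $\psi$ lies in $\ker\iota^\vee$, that is, $\psi=\db\psi'$ with $\psi'\in A^{s'-1}(V^\vee_{1-s'})$. Then $\|\psi'\|_{X_j}$ is bounded, and Lemma~\ref{cutoff} gives
$$
\int\alpha\wedge\psi=\lim_{J\to\infty}\int\alpha\wedge\db(\vartheta_J\psi')=0.
$$
Hence $\psi\mapsto\int\alpha\wedge\psi$ defines an element
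$$
\cl(\alpha)\in(\ker\iota^\vee)^\perp=\im\iota\subset H^s(V_{1-s}).
$$
The map $\cl$ is continuous. If $\|\gamma\|_{X_j}=o(\sqrt j)$ and $\db\gamma\wedge\psi$ is integrable, then
\begin{equation}\label{eq:stokes}
\int\db\gamma\wedge\psi=-\lim_{J\to\infty}\int\db\vartheta_J\wedge\gamma\wedge\psi=0 .
\end{equation}
In particular $\cl$ vanishes on $B^s$, and hence on $\overline{B^s}$. A closed form in $A^s(V_{-s-1})$ lies in $Z^s$ by Lemma~\ref{shell}, and $\cl$ sends it to its Dolbeault class in $H^s(V_{1-s})$. So $\cl\colon Z^s/\overline{B^s}\to\im\iota$ is surjective.

Suppose that $\cl(\alpha)=0$. By \eqref{eq:sandwich}, $\alpha\in P^{q+1}_{-q}$. Proposition~\ref{global} with $k=-q$ gives $\alpha=f_0+\db\gamma$, where $\gamma=u+[\Phi]$. By \eqref{eq:sandwich} and Lemma~\ref{slow}(1), $\|\gamma\|_{X_j}=o(\sqrt j)$. The form $f_0\wedge\psi$ is smooth on $\oX$, so \eqref{eq:stokes} applies and shows that the class of $f_0$ in $H^s(V_{-q})$ is $\cl(\alpha)=0$. Write $f_0=\db\phi$ with $\phi\in A^q(V_{-q})$, and add $\phi$ to every term of $\Phi$. We obtain
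\begin{equation}\label{eq:primitive}
\alpha=\db(u+[\Phi]),\qquad u\in P^q_{-q},\quad\db u\in P^{q+1}_{-q},\quad\Phi\text{ slow in }A^q(V_{-q}).
\end{equation}
Lemma~\ref{cutoff} now gives $\alpha\in\overline{B^s}$.
\end{proof}

\subsection{Closedness of the range}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
By part (1) and Section~\ref{sec:L2}, the space $Z^s/B^s$ is finite dimensional exactly when $B^s$ is closed. We may assume $1\le s\le n$. Put $q=s-1$ and $q'=n-1-q$. We have to show that $B^{q+1}$ is closed if and only if $C^q=0$.

\smallskip
\emph{Sufficiency.} Assume $C^q=0$, and let $\alpha\in\overline{B^{q+1}}$. Then $\cl(\alpha)=0$, so \eqref{eq:primitive} holds. Put $\gamma=u+[\Phi]$. Choose smooth hermitian metrics on $D$ and $G_{-q}$, let $\mathcal G$ be the Green operator on $D$, and identify $H^q(D,G_{-q})$ with the harmonic forms. Let $\xi_j$ be the harmonic part of $\sigma\phi_j$, and let $\zeta_j=\db^*\mathcal G\db\sigma\phi_j$ be its coexact part.

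\emph{Step 1: $\|\zeta_j\|_{L^2(D)}$ is square summable.} Indeed $[\db\Phi]=\alpha-\db u-R(\Phi)$ lies in $P^{q+1}_{-q}$. By Lemma~\ref{slow}(2), $\|\db\sigma\phi_j\|_{L^2(D)}$ is square summable, and $\db^*\mathcal G$ is bounded on $L^2$.

\emph{Step 2: $\delta\xi_j$ is square summable.} Let $\xi'\in H^{q'-1}(D,G^\vee_{1-q'})$, and let $\psi\in A^{q'-1}(V^\vee_{1-q'})$ be a lift, so that $\db\psi\in A^{q'}(V^\vee_{-q'})$. The form $\eta_j\db x$ is $\db$-closed and has compact support. Hence
$$
p_j(\gamma,\db\psi)=\pm p_j(\alpha,\psi).
$$
Since $\alpha$ and $u$ are square integrable, \eqref{eq:period} shows that $p_j([\Phi],\db\psi)$ is square summable. By Lemma~\ref{residue} and Step 1, so is $\langle\xi_j,\delta\xi'\rangle=\pm\langle\delta\xi_j,\xi'\rangle$. The classes $\xi'$ fill out the dual of the finite dimensional space $H^{q+1}(D,G_{-1-q})$, which proves the claim.

\emph{Step 3: correction of $\gamma$.} Since \eqref{eq:C} is exact, there are linear maps $\mathsf a$ and $\mathsf b$ with $\delta\mathsf a+\mathsf b\delta=\mathrm{id}$ on $H^q(D,G_{-q})$. Choose lifts $\upsilon_j\in A^{q-1}(V_{1-q})$ of $\mathsf a\xi_j$ which depend linearly on $\xi_j$. Then $\sigma_{-q}\db\upsilon_j$ is closed and represents $\delta\mathsf a\xi_j$. The Hodge decomposition on $D$ therefore reads
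$$
\sigma_{-q}(\phi_j-\db\upsilon_j)=\mathsf b\delta\xi_j+\zeta_j+\db\beta_j,\qquad
\beta_j=\db^*\mathcal G\,\sigma_{-q}(\phi_j-\db\upsilon_j).
$$
Apply a continuous linear right inverse of $\sigma_{-q}$ to $\beta_j$ to get $\tilde\beta_j\in A^{q-1}(V_{-q})$, and put $\Theta=(\upsilon_j+\tilde\beta_j)_j$. (For $q=0$ we take $\Theta=0$.) Then $\Theta$ is slow in $A^{q-1}(V_{1-q})$, and $\Phi-\db\Theta$ is slow in $A^q(V_{-q})$. The image of the latter sequence under $\sigma_{-q}$ is $(\mathsf b\delta\xi_j+\zeta_j)_j$, which is square summable by Steps 1 and 2. By Lemma~\ref{slow}(2), (3) and \eqref{eq:sandwich},
$$
\gamma-\db[\Theta]=u+[\Phi-\db\Theta]-R(\Theta)\in L_2^q .
$$
This form is a primitive of $\alpha$, so $\alpha\in B^{q+1}$.

\smallskip
\emph{Necessity.} Assume $C^q\ne0$. Choose $\xi\in H^q(D,G_{-q})$ with $\delta\xi=0$ and $\xi\notin\im\delta$. By duality there is $\xi'\in H^{q'}(D,G^\vee_{-q'})$ with $\delta\xi'=0$ and $\langle\xi,\xi'\rangle=1$. Lemma~\ref{lift} gives lifts $\phi$ of $\xi$ and $\psi$ of $\xi'$ with
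$$
\db\phi\in A^{q+1}(V_{-q-2}),\qquad\db\psi\in A^{q'+1}(V^\vee_{-q'-2}).
$$
By Lemma~\ref{shell}, $\|\db\phi\|_{X_j}$ and $\|\db\psi\|_{X_j}$ are $O(e^{-j/2})$. The sequence $\Phi=(\log(j+1)\,\phi)_j$ is slow. Hence $\alpha=\db[\Phi]=[\db\Phi]+R(\Phi)$ is square integrable, and $\alpha\in\overline{B^{q+1}}$ by Lemma~\ref{cutoff}.

Suppose that $\alpha=\db u$ with $u\in L_2^q$. Then $\gamma=[\Phi]-u$ is closed. By \eqref{eq:period} and Lemma~\ref{residue},
$$
p_j(\gamma,\psi)=\log(j+1)+o(1).
$$
On the other hand $\tilde\eta_{j+1}-\tilde\eta_j$ is supported in $X_j\cup X_{j+1}$, and Stokes' theorem gives
$$
p_{j+1}(\gamma,\psi)-p_j(\gamma,\psi)=\pm\int(\tilde\eta_{j+1}-\tilde\eta_j)\,\gamma\wedge\db\psi=O\big(e^{-j/2}\log(j+2)\big).
$$
So $p_j(\gamma,\psi)$ is bounded, a contradiction. Thus $B^{q+1}$ is not closed.
\end{proof}

\begin{remark}\label{rem:group}
Suppose that a finite group $Q$ acts on $(\oX,D,V,W)$ and preserves $\omega$ and $h$. The map $\cl$ is equivariant. Moreover $\HL^{0,s}(X,V)^Q$ is finite dimensional if and only if $(C^{s-1})^Q=0$. To see this, choose $t$ and the metrics on $D$ invariant. In the sufficiency proof, for invariant $\alpha$, average $u$ and $\Phi$ over $Q$. The $\xi_j$ are then invariant, and Step 3 only needs the exactness of the invariant part of \eqref{eq:C}. In the necessity proof, choose $\xi$ and $\phi$ invariant.
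\end{remark}

\section{Application to ball quotients}\label{sec:application}

Now $\oX=\oS$, the bundle $V$ is given by \eqref{eq:V}, and $c=n-r-m$. All weights are at least $-c$, and $E_{r,m}=V_{-1}$.

\subsection{Cohomology of the boundary}
Fix a component $D_b$. A vector bundle on $D_b$ is \emph{unipotent} if it is an iterated extension of trivial line bundles. Let $F$ be a finite dimensional vector space with commuting nilpotent endomorphisms $T_1,\dots,T_{n-1}$. The operator $\db+\sum d\bar w_j\wedge T_j$ makes $D_b\times F$ a unipotent bundle $\widetilde F$. The constant forms are a subcomplex
$$
K^\bullet(F)=\Lambda^\bullet\langle d\bar w_1,\dots,d\bar w_{n-1}\rangle\otimes F,\qquad d=\sum d\bar w_j\wedge T_j,
$$
of its Dolbeault complex. This subcomplex computes $H^\bullet(D_b,\widetilde F)$. Indeed, this is classical for $\dim F=1$, and the general case follows by induction and the five lemma.

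By \eqref{eq:frame}, $V|_{D_b}=\widetilde F$ for $F=\Lambda^r\C^n\otimes S^m\C^n$, where $T_j$ is the action of the elementary matrix that sends $\epsilon_n$ to $\epsilon_j$. Write $F=\bigoplus F_a$, where $F_a$ is spanned by the monomials of degree $a+c$ in $\epsilon_n$. Correspondingly $K^q=K^q(F)$ splits as $\bigoplus_aK^q_a$, with $dK^q_a\subset K^{q+1}_{a-1}$. The subquotient complex $\bigoplus_{l<a\le k}K^\bullet_a$ computes $H^\bullet(D_b,W_k/W_l)$. In particular $H^q(D_b,G_a)=K^q_a$ and $\delta=d$. Let $H^q_a$ be the cohomology of $K^\bullet$ at $K_a^q$. Then
\begin{equation}\label{eq:Cball}
H^q(D_b,V)=\bigoplus_aH^q_a,\qquad C^q=\bigoplus_{\text{cusps}}H^q_{-q}.
\end{equation}

\begin{lemma}\label{kostant}
We have $H^q(D_b,V)\ne0$ for $0\le q\le n-1$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $q<c$ and $H^q_a\ne0$, then $a=-c$, so that $a+q<0$;
\item if $q>c$ and $H^q_a\neq0$, then $a+q>0$;
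\item $H^c_{-c}\ne0$ if and only if $(r,m)$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
The $T_j$ span the nilradical $\mathfrak u$ of the standard parabolic subalgebra of $\mathfrak{gl}_n$ with Levi factor $\mathfrak{gl}_{n-1}\oplus\mathfrak{gl}_1$, and $K^\bullet$ is the standard complex for $H^\bullet(\mathfrak u,F)$. The module $F$ is a sum of irreducible modules $F^\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_n)$ is a partition of $r+m$. Kostant's theorem \cite[Theorem 5.14]{Ko61} says here that, for $0\le q\le n-1$, the space $H^q(\mathfrak u,F^\lambda)$ is the irreducible module of the Levi factor with highest weight
$$
(\lambda_1,\dots,\lambda_{n-q-1},\ \lambda_{n-q+1}-1,\dots,\lambda_n-1;\ \lambda_{n-q}+q).
$$
The factor $\mathfrak{gl}_1$ acts on $K^q_a$ with weight $a+c+q$. So $F^\lambda$ contributes to $H^q_a$ exactly when $a=\lambda_{n-q}-c$.

This gives the nonvanishing and (2). If $q<c$, then $n-q>r+m$, so $\lambda_{n-q}=0$, and (1) follows. Finally, $H^c_{-c}\ne0$ if and only if $1\le r+m\le n$ and some constituent has $\lambda_{r+m}=0$. The last condition means that $\lambda\ne(1,\dots,1,0,\dots,0)$. If $m=0$ or $r+m=1$, then $F$ is an exterior power and there is no such constituent. Otherwise the highest weight of $F$ has $\lambda_1\ge2$.
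\end{proof}

\begin{lemma}\label{unipotent}
There is a surjection $U\to\mathcal O_D$ of unipotent bundles on $D$, with unipotent kernel, such that $H^q(D,V\otimes U)\to H^q(D,V)$ is zero for all $q\le n-2$.
\end{lemma}

\begin{proof}
We work on one $D_b$. Let $T_j$ act on $Y=\C[y_1,\dots,y_{n-1}]$ as $\partial/\partial y_j$, and let $Y_l$ be the submodule of polynomials of degree at most $l$. On $F^*\otimes Y$ the operators are $T_j'+\partial/\partial y_j$, where $T_j'$ is the action on $F^*$. The automorphism $\exp(\sum y_jT'_j)$ conjugates them to $\partial/\partial y_j$. By the Poincar\'e lemma for polynomial forms, $K^\bullet(F^*\otimes Y)$ is exact in positive degrees. Hence, for large $l$, the inclusion $\C=Y_0\subset Y_l$ induces the zero map
$$
H^q(D_b,V^*)\to H^q(D_b,V^*\otimes\widetilde Y_l)\qquad\text{for all }q\ge1.
$$
Take for $U$ the dual of $\widetilde Y_l$, and apply Serre duality.
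\end{proof}

\subsection{Proof of Theorem~\ref{all} and Corollary~\ref{hodge}}
By \eqref{eq:Cball} and Lemma~\ref{kostant}, $C^q\ne0$ exactly when $(r,m)$ is exceptional and $q=c$. Theorem~\ref{general}(2) therefore gives the assertions about finite dimensionality. Together with Section~\ref{sec:L2} it also gives Corollary~\ref{hodge}. It remains to identify
$$
I^s=\im\big(H^s(V_{-s-1})\to H^s(V_{1-s})\big)\cong\cH^{r,s}.
$$

Let $s\le c$. We claim that $I^s\to H^s(V)$ is injective. A class $\xi\in H^s(V_{-s-1})$ that dies in $H^s(V)$ is the coboundary of a class $y\in H^{s-1}(D,V/W_{-s-1})$. On each $D_b$, represent $y$ by $\sum_{a\ge-s}y_a$, where $y_a\in K_a^{s-1}$ and $dy_a=0$ for $a\ge1-s$. By Lemma~\ref{kostant}(1), the $y_a$ with $a\ge1-s$ are exact. So $y$ maps to zero in $H^{s-1}(D,V/W_{-s})$, and $\xi$ dies already in $H^s(V_{-s})$. This proves the claim.

If $s<c$, the map $H^s(D,V)\to H^s(D,V/W_{-s-1})$ is zero, again by Lemma~\ref{kostant}(1). Hence $H^s(V_{-s-1})\to H^s(V)$ is surjective, and $I^s\cong H^s(V)$.

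If $s\ge c$, then $V_{-s-1}=V(-D)$. This gives the stated formulas for $s=c$ and for the exceptional case. If $s\ge c+2$, then also $V_{1-s}=V(-D)$, so $I^s=H^s(V(-D))$.

Finally, let $s=c+1$ with $(r,m)$ not exceptional. The kernel of $H^{s}(V(-D))\to H^s(V_{-c})$ is the image of the connecting map from $H^c(D,W_{-c})$. That map factors through $H^c(D,W_{-c})\to H^c(D,V)$, whose image is $\bigoplus_{\text{cusps}} H^c_{-c}=0$. So $I^s\cong H^s(V(-D))$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{sec:main}
We first describe the maps in the definition of naturality. For $\nu\ge1$, Section~\ref{sec:harmonic} gives maps
$$
H^s(V(-\nu D))\to\HL^{r,s}\to\cH^{r,s}\to H^s(V(\nu D)).
$$
The first regards a smooth form as an $L^2$ form, and the last is induced by $\cl$. Their composite is induced by the inclusion of sheaves.

Next let $E$ be a vector bundle on $\oS$ extending $V|_\Sigma$. The divisor $D$ can be contracted to finitely many normal points, and $n\ge2$. The direct image of a vector bundle under this contraction has finite colength in its reflexive hull, and sections over $\Sigma$ extend to the hull. Such sections are therefore meromorphic along $D$. Applying this to $\mathcal Hom(V,E)$ and $\mathcal Hom(E,V)$ gives $V(-\nu D)\subset E\subset V(\nu D)$ for large $\nu$. These inclusions induce the maps for $E$.

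\smallskip
\emph{\textup{(a)} implies \textup{(b)} and \textup{(c)}.} The pairs in (a) are not exceptional. If $r+m\ge n$, then $c\le0$ and $E_{r,m}=V(-D)$, and Theorem~\ref{all} gives $\HL^{r,s}\cong H^s(V(-D))$ for all $s$. If $r=m=0$, then $c=n$ and $E_{0,0}=\mathcal O$. Since $H^n(\mathcal O(-D))\to H^n(\mathcal O)$ is surjective, we get $\HL^{0,s}\cong H^s(\mathcal O)$ for all $s$. These isomorphisms are natural by construction.

\smallskip
If (a) fails and $(r,m)$ is exceptional, one $L^2$ group is infinite dimensional, so (b) and (c) both fail. In the other cases where (a) fails, $V=\Omega^p(\log D)$ with $1\le p=r+m\le n-1$, and $\HL^{r,s}\cong\cH^{r,s}$ for all $s$. It therefore suffices to disprove (b) for these bundles and to prove the last sentence of the theorem.

\smallskip
\emph{Failure of \textup{(b)} for $V=\Omega^p(\log D)$.} Let $\chi_{(2)}=\sum(-1)^s\dim\HL^{r,s}$. Theorem~\ref{all} and the long exact sequence of $0\to V(-D)\to V\to V|_D\to0$ give
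$$
\chi_{(2)}-\chi(V(-D))=\sum_{q<c}(-1)^q\dim H^q(D,V).
$$
The sheaf $E_{r,m}/V(-D)=W_{-1}$ is unipotent, so $\chi(E_{r,m})=\chi(V(-D))$. Put $e=n-1$. Here $F=F_{-c}\oplus F_{1-c}$, with summands of dimensions $\binom ep$ and $\binom e{p-1}$. By Lemma~\ref{kostant}(1), $d$ is injective on $K^q_{1-c}$ for $q<c=e-p+1$. Thus each cusp contributes
$$
\sum_{q=0}^{e-p}(-1)^q\left[\binom ep\binom eq-\binom e{p-1}\binom e{q-1}\right]=\frac{(-1)^{e-p}}{e}\binom ep\binom e{p-1},
$$
where we used $\sum_{q\le l}(-1)^q\binom eq=(-1)^l\binom{e-1}l$. This number is not zero, so $\chi_{(2)}\ne\chi(E_{r,m})$.

\smallskip
\emph{No extension computes the harmonic spaces when $1\le c\le n-1$.} Suppose that $H^s(E)\cong\cH^{r,s}$ naturally for all $s$. Put
$$
M=V(\nu D)/V(-\nu D),\qquad M'=E/V(-\nu D),\qquad M''=M/M'=V(\nu D)/E .
$$
Through the projection $\pi$ of Section~\ref{sec:toroidal} we regard these as coherent sheaves on $D$. Then
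\begin{equation}\label{eq:M}
M=\bigoplus_{-\nu<l\le\nu}V|_D\otimes N^l .
\end{equation}
The bundle $V|_D$ is unipotent, $N$ is negative, and $K_D$ is trivial. By Kodaira vanishing, the summands with $l<0$ have cohomology only in degree $0$, and those with $l>0$ only in degree $n-1$. Hence $H^s(V)\to H^s(V(\nu D))$ is bijective for $s\le n-2$ and injective for $s=n-1$. Likewise $H^s(V(-\nu D))\to H^s(V(-D))$ is surjective for $s\ge1$ and bijective for $s\ge2$. Combining this with Theorem~\ref{all} and naturality, we find:
\begin{itemize}
\item $H^s(E)\to H^s(V(\nu D))$ is bijective for $s=c-1$ and injective for $s=c$;
\item $H^s(V(-\nu D))\to H^s(E)$ is surjective for $s\ge c$ and injective for $s\ge c+2$. If $c=n-1$, then $(r,m)$ is not exceptional, and the map is also injective for $s=c+1$.
\end{itemize}
The first statement gives $H^{c-1}(M'')=0$. Therefore
\begin{equation}\label{eq:surjinj}
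H^{c-1}(M')\to H^{c-1}(M)\text{ is surjective},\qquad H^c(M')\to H^c(M)\text{ is injective}.
\end{equation}
The second gives $H^{c+1}(M')=0$, and also $H^c(M')=0$ when $c=n-1$.

Let $U$ be as in Lemma~\ref{unipotent}. The kernel of $M'\otimes U\to M'$ is an iterated extension of copies of $M'$. Consequently
\begin{equation}\label{eq:rightexact}
H^{q+1}(M')=0\quad\Longrightarrow\quad H^q(M'\otimes U)\to H^q(M')\text{ is surjective}.
\end{equation}
If $c\le n-2$, then $H^c(M)=H^c(D,V)$ by \eqref{eq:M}, and the map $H^c(M\otimes U)\to H^c(M)$ is zero. By \eqref{eq:rightexact} with $q=c$, the map $H^c(M')\to H^c(M)$ is then zero. By \eqref{eq:surjinj}, $H^c(M')=0$ in this case too.

We may thus apply \eqref{eq:rightexact} with $q=c-1$. With \eqref{eq:surjinj} and \eqref{eq:M}, it shows that the composite
$$
H^{c-1}(M'\otimes U)\to H^{c-1}(M')\to H^{c-1}(M)\to H^{c-1}(D,V)
$$
is surjective. This composite factors through $H^{c-1}(D,V\otimes U)$, so it is zero by Lemma~\ref{unipotent}. But $H^{c-1}(D,V)\ne0$ by Lemma~\ref{kostant}. This contradiction completes the proof. \qed

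\subsection{Arbitrary lattices}\label{sec:lattices}
Let $\Gamma$ be any non-cocompact lattice in $\operatorname{Aut}(\mathbb B^n)$. By Selberg's lemma and \cite{Hu98}, it has a torsion-free normal subgroup $\Gamma'$ of finite index whose parabolic elements are unipotent. The group $Q=\Gamma/\Gamma'$ acts on the compactification $\oS'$ of $\Sigma'=\mathbb B^n/\Gamma'$. Let $\varpi\colon\oS'\to\oS=\oS'/Q$ be the quotient map.

\begin{corollary}
For the orbifold $\Sigma=\mathbb B^n/\Gamma$, the isomorphisms of Theorem~\ref{all} hold when each bundle $E$ on $\oS'$ is replaced by the coherent sheaf $(\varpi_*E)^Q$. In particular, under condition \textup{(a)} of Theorem~\ref{main},
$$
\HL^{r,s}(\Sigma,S^mT^*_\Sigma)\cong H^s\big(\oS,(\varpi_*E_{r,m})^Q\big)\qquad\text{for every }s.
$$
For exceptional $(r,m)$, the group of degree $s=c+1$ is finite dimensional if and only if $(C^c)^Q=0$, where $C^c$ is computed on $\oS'$.
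\end{corollary}

\begin{proof}
The $L^2$ complex of $\Sigma$ is the $Q$-invariant part of that of $\Sigma'$, and $H^s(\oS,(\varpi_*E)^Q)=H^s(\oS',E)^Q$. The isomorphisms of Theorem~\ref{all} are equivariant, and taking invariants is exact. The last statement is Remark~\ref{rem:group}.
\end{proof}

\end{document}
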